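\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,lmodern}
\usepackage[T1]{fontenc}

\newcommand{\charf}{\operatorname{char}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The size of $L$-packets for $SL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field, $p$ its residue characteristic, and $R$ an algebraically closed field in which $p$ is invertible. Henniart and Vign\'eras proved that an irreducible smooth $R$-representation of $GL_2(F)$ breaks into $1$, $2$ or $4$ irreducible pieces on restriction to $SL_2(F)$. For $p=2$ their argument goes through the Langlands correspondence for $GL_2(F)$ over $R$. We give a direct proof, for all $F$ and $R$, starting from admissibility and the uniqueness of Whittaker models. If there were more than $4$ pieces, a twisted character would produce a non-zero distribution on a quadratic extension of $F$ which changes sign under two rotations and also under their product.
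\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a non-archimedean local field of arbitrary characteristic $\charf_F$ and of residue characteristic $p$. Let $R$ be an algebraically closed field with $\charf_R\neq p$. Put $G=GL_2(F)$ and $G'=SL_2(F)$. The $L$-packet $L(\Pi)$ of an irreducible smooth $R$-representation $\Pi$ of $G$ is the set of isomorphism classes of irreducible components of $\Pi|_{G'}$. Our purpose is to give an elementary proof of the following theorem of Henniart and Vign\'eras \cite[Theorem 1.1]{HV25}.

\begin{theorem}\label{main} (Theorem \ref{final})
For every irreducible smooth $R$-representation $\Pi$ of $G$, the restriction $\Pi|_{G'}$ is a direct sum of $1$, $2$ or $4$ pairwise non-isomorphic irreducible representations. In particular $|L(\Pi)|\in\{1,2,4\}$.
\end{theorem}

The components are indexed by a quotient of $F^*/(F^*)^2$. For odd $p$ that group has order $4$, so the difficulty lies in the case $p=2$, where it has order at least $8$, and is infinite if $\charf_F=2$.

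For $R=\mathbb C$ and $\charf_F=0$ the theorem goes back to Labesse and Langlands \cite{LL79}; see also \cite{Sh79}. Kutzko and Pantoja \cite{KP91} studied the restriction of complex supercuspidal representations further, and Labesse \cite{L24} treats endoscopy for $SL_2$ in every characteristic. For $R=\mathbb C$ and $\charf_F=2$, the theorem is deduced from the Langlands correspondence in \cite[\S3]{AMPS17}. The modular case with $\charf_F\neq2$ and $\charf_R\neq 2$ is considered in \cite{CLL24}.

The only proof we know in full generality is that of \cite{HV25}. It obtains finite length from a noetherianity theorem for smooth representations. For $p=2$, it then counts the characters $\chi$ with $\Pi\otimes(\chi\circ\det)\simeq\Pi$ on the Galois side. The count is short, but it rests on Kutzko's proof of the Langlands correspondence \cite{K80} and on its modular version \cite{V01}, hence on the classification of cuspidal representations and on their lifting to characteristic $0$.

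\subsection{}\label{inputs}
The proof below uses none of those results. Apart from textbook algebra and Fourier analysis, it relies on three standard facts, all of which are also used in \cite{HV25}.

\begin{enumerate}
\item[(A)] An irreducible smooth $R$-representation of $G$ is admissible \cite[II.2.8]{V96}. In particular the centre $Z$ of $G$ acts on it by scalars.
\item[(B)] If it is infinite dimensional, then for each non-trivial smooth $R$-character of the upper unipotent subgroup $U$, the linear forms on it which transform under $U$ by that character make up a space of dimension $1$ \cite[III.5.10]{V96}.
\item[(C)] The map $E\mapsto N_{E/F}(E^*)$ is a bijection from the isomorphism classes of separable quadratic extensions of $F$ onto the open subgroups of index $2$ in $F^*$ \cite[Chapters XIII, XIV]{S79}.
\end{enumerate}

Section \ref{S2} contains two lemmas of Fourier analysis on a quadratic extension $E/F$. In Section \ref{S3} we realize $\Pi$ in functions on $F^*$. The theorem is then reduced to bounding the index of a subgroup $\Delta$ of $F^*$ such that cutting functions along the cosets of $\Delta$ commutes with $G'$. Choose $E$ whose norm group contains $\Delta$. There is a corresponding twisted character of $\Pi$, and by Section \ref{S4} it is given on the big cell by a non-zero distribution $\mu$ on $E^*$. In Section \ref{S5} we evaluate it on an explicit family of functions which act by zero in $\Pi$. The outcome (Proposition \ref{sign}) is that
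$$\text{translation by $\bar v/v$ sends $\mu$ to $-\mu$ whenever $N_{E/F}(v)\notin\Delta$.}$$
If $\Delta$ had index $8$ or more, this would apply to three elements $v_1$, $v_2$, $v_1v_2$, which is absurd. That argument does not distinguish cuspidal from non-cuspidal representations, $\charf_F=0$ from $\charf_F=2$, or $\charf_R=0$ from odd $\charf_R$.

The tools are classical. Section \ref{S3} is the theory of the Kirillov model \cite[\S2]{JL70} combined with Clifford theory. The twisted character, and the fact that it lives on the conjugates of $E^*$, come from \cite{LL79}. We handle it purely as an equivariant distribution, in the manner of \cite{GK75}. Lemma \ref{gauss} is a form of Weil's Gaussian integral \cite{W64}, \cite[\S1]{JL70}. What we have not found in earlier work is the argument of Section \ref{S5}, which gets the bound without first showing that $\Pi$ comes from a character of $E^*$. The other results of \cite{HV25}, such as the parametrization of $L$-packets and the behaviour near the identity, are not discussed here.

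\section{Generalities}\label{S2}

\subsection{}
For a locally profinite space $X$, let $S(X)$ be the space of locally constant functions $X\to R$ with compact support. A {\sl distribution} on $X$ is a linear form on $S(X)$; we often write it as an integral. On a group with an open pro-$p$ subgroup, the left invariant distributions form a line, since $p$ is invertible in $R$.

Let $\mathcal A\subset\mathbb C$ be the ring generated by $1/p$ and the roots of unity of $p$-power order. Fix a ring homomorphism $\iota:\mathcal A\to R$. It is injective on those roots of unity, because $1-\zeta$ divides $p$ when $\zeta\neq1$. We fix a non-trivial smooth character $F\to\mathcal A^*$, and write $\psi$ for its composite with $\iota$.

Let $O_F$ be the ring of integers of $F$, $P_F$ its maximal ideal and $|\ |$ the normalized absolute value. The Haar measure $dx$ on $F$ gives volume $1$ to $O_F$, and similarly for a quadratic extension of $F$. Put $d^*x=dx/|x|$. The Fourier transform
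$$\hat\beta(y)=\int_F\beta(b)\psi(by)\,db$$
is a bijection of $S(F)$. By Fourier inversion, $\beta$ lies in $S(F^*)$ if and only if $\int_F\hat\beta(y)\,dy=0$. All the $R$-valued integrands below are locally constant with compact support, so the order of integration is immaterial.

\subsection{}\label{quad}
In this subsection $\charf_R\neq2$. Let $E/F$ be a separable quadratic extension, with conjugation $z\mapsto\bar z$, trace $T$ and norm $N$. Let $\eta:F^*\to\{\pm1\}$ be the character with kernel $N(E^*)$. A function or distribution on a conjugation-stable open subset of $E$ is called {\sl even} (resp. {\sl odd}) if conjugation multiplies it by $1$ (resp. $-1$).

The map $z\mapsto(Tz,Nz)$ from $E^*$ to $F\times F^*$ is proper, and its non-empty fibres are the sets $\{z,\bar z\}$. So it identifies the quotient of $E^*$ by conjugation with a closed subset $Y$ of $F\times F^*$. Consequently:
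\begin{equation}\label{even}
\text{the even elements of $S(E^*)$ are the functions $\phi(Tz,Nz)$, for $\phi\in S(F\times F^*)$.}
\end{equation}

\begin{lemma}\label{odd}
Let $O$ be an open subset of $F^*$ and $\nu$ a distribution on $N^{-1}(O)$. If
$$\int k(Nz)\,\psi(sTz)\,d\nu(z)=0\quad\text{for all }k\in S(O),\ s\in F^*,$$
then $\nu$ is odd.
\end{lemma}

\begin{proof}
For fixed $k$ the variable $z$ stays in a compact set, so taking $s$ small gives the equality for $s=0$ as well. On a compact subset of $F$, a locally constant function is a finite linear combination of characters $t\mapsto\psi(st)$. Hence $\nu$ kills $\phi(Tz,Nz)$ for all $\phi$ in $S(F)\otimes S(O)=S(F\times O)$. By \eqref{even}, it kills all even test functions.
\end{proof}

\begin{lemma}\label{gauss}
There is $\lambda\in R$ such that, for all $\beta\in S(F^*)$ and $z\in E$,
$$\int_E\hat\beta(Nv)\,\psi(T(vz))\,dv=\lambda\int_{F^*}\beta(c)\,\psi(-Nz/c)\,\eta(c)\,d^*c.$$
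\end{lemma}

\begin{proof}
For $r>0$ let $L_r$ be the fractional ideal $\{v\in E:|Nv|\leq r\}$. We claim that, for some constant $\lambda$,
\begin{equation}\label{weil}
\int_{L_r}\psi(cNv)\,dv=\lambda\,\eta(c)\,|c|^{-1}\quad\text{as soon as $r|c|$ is large enough.}
\end{equation}
Work first with the complex character. The image of $dv$ under $N$ is $\kappa(1+\eta(y))\,dy$ for some $\kappa>0$, so the integral equals
$$\kappa\,|c|^{-1}\int_{|y|\leq r|c|}\bigl(1+\eta(c)\eta(y)\bigr)\psi(y)\,dy.$$
The integral of $\psi$ over a large ball is $0$. The integral of $\eta\psi$ over a large ball does not depend on the radius: far from $0$, the function $\eta$ is invariant under translation by a fixed ideal on which $\psi$ is non-trivial. This proves \eqref{weil} over $\mathbb C$. The case $c=1$ shows that the constant lies in $\mathcal A$, and applying $\iota$ gives \eqref{weil} over $R$.

For large $r$, the left side of the lemma is $\int_F\beta(c)\int_{L_r}\psi(cNv+T(vz))\,dv\,dc$, and $\bar z/c\in L_r$ for every $c$ in the support of $\beta$. Since
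$$cNv+T(vz)=cN(v+\bar z/c)-Nz/c,$$
the lemma follows from \eqref{weil}.
\end{proof}

\section{Restriction from $GL_2(F)$ to $SL_2(F)$}\label{S3}

If an irreducible smooth $R$-representation of $G$ has finite dimension, its kernel is open and normal, so contains $G'$. It is then a character, and Theorem \ref{main} is clear. From now on $(\Pi,V)$ is an irreducible smooth $R$-representation of $G$ of {\sl infinite dimension}. We write
$$u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

\subsection{The Kirillov model}
By (B) there is a non-zero linear form $\Lambda$ on $V$ with $\Lambda(u(b)\varphi)=\psi(b)\Lambda(\varphi)$. To $\varphi\in V$ attach the locally constant function $\varphi(y)=\Lambda(a(y)\varphi)$ on $F^*$. Then
\begin{equation}\label{kir}
(u(b)\varphi)(y)=\psi(by)\varphi(y),\qquad (a(x)\varphi)(y)=\varphi(xy).
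\end{equation}
We recall the usual proof of the next lemma, which works over $R$.

\begin{lemma}
A vector $\varphi\in V$ is determined by the function $y\mapsto\varphi(y)$.
\end{lemma}

\begin{proof}
Suppose that the function is $0$, and let $y\in F^*$. By (B), $\varphi$ is a sum of vectors $u(b)\varphi'-\psi(by)\varphi'$. So, for a large fractional ideal $\mathfrak a$, the component of $\varphi$ on which $u(\mathfrak a)$ acts by $u(b)\mapsto\psi(by)$ is zero. That property is open in $y$, and persists when $\mathfrak a$ grows.

Let $b_0\in F$, and let $\mathfrak a_0$ be a fractional ideal such that $u(\mathfrak a_0)$ fixes $\varphi$. The $y$ with $\psi(\mathfrak a_0y)=1$ and $\psi(b_0y)\neq1$ form a compact subset of $F^*$, so a single $\mathfrak a$, containing $\mathfrak a_0$ and $b_0$, serves for all of them. Decomposing $\varphi$ under $u(\mathfrak a)$ we get $u(b_0)\varphi=\varphi$.

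The stabilizer of $\varphi$ is thus an open subgroup containing $U$, and so it contains $G'$. If $\varphi\neq0$, then $G'$ acts trivially on $V$ by irreducibility. The fixed space of any open compact subgroup is then $G$-stable, and $V$ has finite dimension by (A), a contradiction.
\end{proof}

We now regard $V$ as a space of functions on $F^*$. By \eqref{kir}, for $\beta\in S(F)$,
\begin{equation}\label{mult}
\int_F\beta(b)\,\Pi(u(b))\,db\ \text{ is the multiplication by }\hat\beta.
\end{equation}
For a subspace $W$ of $V$, let $O_W$ be the open set of $y\in F^*$ at which some element of $W$ does not vanish. From \eqref{mult} we get:
\begin{equation}\label{supp}
\text{if $W$ is $U$-stable, then $S(O_W)\subset W$.}
\end{equation}
In particular $S(F^*)\subset V$, since $O_V$ is non-empty and invariant under $F^*$.

\subsection{$L$-packets}
Let $\Delta$ be an open subgroup of $F^*$ containing $(F^*)^2$. As $F^*/(F^*)^2$ is compact of exponent $2$, the index of $\Delta$ is a finite power of $2$. For a coset $C\in F^*/\Delta$, let $V_C$ be the space of functions in $V$ which vanish outside $C$.

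\begin{definition}
Such a subgroup $\Delta$ is {\sl adapted} to $\Pi$ if $V=\bigoplus_{C\in F^*/\Delta}V_C$ and every $V_C$ is $G'$-stable.
\end{definition}

For instance $F^*$ is adapted. When $\Delta$ is adapted, let $e_C$ be the projector onto $V_C$, that is, the multiplication by the characteristic function of $C$. Since $G=G'a(F^*)$,
\begin{equation}\label{perm}
\Pi(g)\,e_C=e_{(\det g)^{-1}C}\,\Pi(g)\qquad(g\in G).
\end{equation}

\begin{proposition}\label{minimal}
If $\Delta$ is minimal among the subgroups adapted to $\Pi$, then the representations $V_C$ of $G'$ are irreducible and pairwise non-isomorphic.
\end{proposition}

\begin{proof}
If $\hat\beta$ is a non-zero element of $S(C)$, the operator \eqref{mult} is non-zero on $V_C$ and zero on the other summands. So the $V_C$ are non-zero and pairwise non-isomorphic.

Let $W\subset V_C$ be a non-zero $G'$-stable subspace. By \eqref{supp} it contains the characteristic function of a coset of $1+P_F^m$, for some $m\geq1$. The span of the $G'$-translates of that function is stable under $G_1=ZG'a(1+P_F^m)$, a normal subgroup of finite index in $G$. By Clifford's theorem $V|_{G_1}$ is semisimple\footnote{It is finitely generated, so has a maximal proper subrepresentation. The finitely many $G$-translates of the latter have intersection $0$.}, so $W$ contains an irreducible $G_1$-subrepresentation $W_1$.

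Put $\Delta_1=\{x\in F^*:a(x)W_1=W_1\}$, a subgroup containing $\det(G_1)=(F^*)^2(1+P_F^m)$. The spaces $a(x)W_1$, for $x\in F^*/\Delta_1$, are distinct irreducible $G_1$-subrepresentations, and their sum is $V$. Any two of them have intersection $0$, so by \eqref{supp} the sets $O_{a(x)W_1}=x^{-1}O_{W_1}$ are pairwise disjoint. It follows that $O_{W_1}$ is a single coset of $\Delta_1$, and that $\Delta_1$ is adapted to $\Pi$, with summands $a(x)W_1$. From $O_{W_1}\subset C$ we get $\Delta_1\subset\Delta$. By minimality $\Delta_1=\Delta$, hence $W_1=V_C$ and $W=V_C$.
\end{proof}

It remains to prove that an adapted subgroup has index at most $4$. For odd $p$ this is automatic. For $p=2$ we have $\charf_R\neq2$, and that is the only assumption needed in what follows.

\section{Twisted invariant distributions}\label{S4}

We assume $\charf_R\neq2$ and keep the notation of \S\ref{quad}. For $f\in S(G)$ and $h\in G$, put $f^h(g)=f(hgh^{-1})$. Let $\Omega=\{g\in G:g_{2,1}\neq0\}$ be the big cell. For $z\in E^*$, $c\in F^*$ and $x\in F$, the matrix
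$$\gamma(z,c,x)=\begin{pmatrix}Tz-x&-N(z-x)/c\\c&x\end{pmatrix}$$
is the element of $\Omega$ with bottom row $(c,x)$, trace $Tz$ and determinant $Nz$.

\begin{proposition}\label{descent}
Let $\Theta$ be a non-zero distribution on $G$ such that
\begin{equation}\label{twist}
\Theta(f^h)=\eta(\det h)\,\Theta(f)\qquad(f\in S(G),\ h\in G).
\end{equation}
There is a non-zero even distribution $\mu$ on $E^*$ such that, for $f\in S(\Omega)$,
\begin{equation}\label{formula}
\Theta(f)=\int_{E^*}\int_F\int_{F^*}f(\gamma(z,c,x))\,\eta(c)\,d^*c\,dx\,d\mu(z).
\end{equation}
If $O\subset F^*$ is open and $\Theta$ vanishes on $\det^{-1}(O)$, then $\mu$ vanishes on $N^{-1}(O)$.
\end{proposition}

\begin{proof}
a) {\sl $\Theta$ is non-zero on $\Omega$.} Otherwise it vanishes on the union of the conjugates of $\Omega$, which is $G\setminus Z$. As $f^h-f$ vanishes on $Z$, we get $\Theta(f^h)=\Theta(f)$ for all $f$ and $h$. Then \eqref{twist} forces $\Theta=0$.

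\smallskip
b) {\sl Separation of variables.} The coordinates $(c,x,t,n)=(g_{2,1},g_{2,2},\tr g,\det g)$ identify $\Omega$ with $(F^*\times F)\times(F\times F^*)$. In them, the additive Haar measure of $M_2(F)$ is $d^*c\,dx\,dt\,dn$. Conjugation by $u(b)$ sends $(c,x)$ to $(c,x-bc)$, conjugation by $a(y)$ sends it to $(c/y,x)$, and both fix $(t,n)$. So the group $a(F^*)U$ acts simply transitively on the pairs $(c,x)$, and preserves $d^*c\,dx$. By \eqref{twist} and the uniqueness of Haar measure on that group, there is a distribution $\Phi$ on $F\times F^*$ such that
\begin{equation}\label{product}
\Theta|_\Omega=\eta(c)\,d^*c\,dx\otimes\Phi.
\end{equation}
By a), $\Phi\neq0$.

\smallskip
c) {\sl $\Phi$ is supported on $Y$.} Let $(t_0,n_0)\notin Y$, and let $g_0\in\Omega$ have coordinates $(1,0,t_0,n_0)$. The characteristic polynomial of $g_0$ has no double root in $F$, and $F[g_0]$ is not isomorphic to $E$. So $F[g_0]$ is $F\times F$, or the inseparable extension $F^{1/2}$ when $\charf_F=2$, or a separable quadratic extension other than $E$. The determinant induces the norm of $F[g_0]$ over $F$. That norm is surjective in the first two cases, and (C) applies in the third. In every case there is $h\in G$ commuting with $g_0$ such that $\eta(\det h)=-1$.

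If $f$ is supported close enough to $g_0$, then $f$ and $f^h$ are both supported in the part of $\Omega$ where $\eta(c)=1$. Conjugation by $h$ preserves $t$, $n$ and the measure $d^*c\,dx\,dt\,dn$. Hence the two functions $\iint f\,d^*c\,dx$ and $\iint f^h\,d^*c\,dx$ of $(t,n)$ have the same integral against every test function, and are equal. By \eqref{product} we get $\Theta(f^h)=\Theta(f)$, whereas $\Theta(f^h)=-\Theta(f)$ by \eqref{twist}. Thus $\Theta$ vanishes near $g_0$, and $\Phi$ vanishes near $(t_0,n_0)$.

\smallskip
d) By c), $\Phi(\phi)$ depends only on $\phi|_Y$. In view of \eqref{even}, we may define $\mu$ to take the value $\Phi(\phi)$ on the even function $\phi(Tz,Nz)$, and the value $0$ on odd functions. All the assertions then follow from \eqref{product}.
\end{proof}

\section{The size of an $L$-packet}\label{S5}

In \S\ref{ss1} and \S\ref{ss2} we assume $\charf_R\neq2$, and we fix a subgroup $\Delta\neq F^*$ adapted to $\Pi$. By (C) we can choose a separable quadratic extension $E/F$ with $\Delta\subset N(E^*)$. With the notation of \S\ref{quad}, put
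$$H=\{z\in E^*:Nz\in\Delta\}.$$
This open subgroup of $E^*$ contains $F^*$ and is stable under conjugation.

\subsection{The twisted character}\label{ss1}
Let $A=\sum_C\eta(C)e_C$ be the multiplication by $\eta$ on $V$. By \eqref{perm}, $\Pi(g)A\,\Pi(g)^{-1}=\eta(\det g)A$. For $f\in S(G)$ the operator $\Pi(f)=\int_Gf(g)\Pi(g)\,dg$ has finite rank by (A). So
$$\Theta(f)=\tr(\Pi(f)A)$$
defines a distribution on $G$, which satisfies \eqref{twist}.

It is not zero. Indeed, let $K$ be an open pro-$p$ subgroup of $G$ with $\det(K)\subset\Delta$ and $V^K\neq0$. Then $A$ induces an automorphism of $V^K$, which is a finite dimensional simple module over the algebra of $K$-bi-invariant functions in $S(G)$. By Burnside's theorem, there is such a function $f$ for which $\Pi(f)A$ induces a projector of rank $1$ on $V^K$. Then $\Theta(f)=1$.

Let $\mu\neq0$ be the even distribution on $E^*$ attached to $\Theta$ by Proposition \ref{descent}. If $f$ vanishes on $\det^{-1}(\Delta)$, then $e_C\Pi(f)Ae_C=0$ for every $C$ by \eqref{perm}, so $\Theta(f)=0$. Therefore
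\begin{equation}\label{onH}
\mu\text{ is supported on }H.
\end{equation}

The next lemma expresses that $w$ preserves each $V_C$.

\begin{lemma}\label{kill}
Let $k\in S(\Delta)$ and $j,\beta\in S(F^*)$, and suppose that $\hat\beta$ vanishes on $\Delta$. Let $\alpha$ be equal to $\psi$ on a fractional ideal $\mathfrak a$ of $F$, and to $0$ elsewhere. Then
$$f(g)=k(\det g)\,j(g_{2,2})\,\alpha(g_{1,2})\,\beta(g_{2,1})$$
belongs to $S(\Omega)$, and $\Pi(f)=0$ if $\mathfrak a$ is large enough.
\end{lemma}

\begin{proof}
The coordinates $(n,x,b,c)=(\det g,g_{2,2},g_{1,2},g_{2,1})$ identify the open set $g_{2,2}\neq0$ of $G$ with $F^*\times F^*\times F\times F$, whence the first assertion. In those coordinates
$$g=u(b/x)\,\diag(n/x,x)\,w\,u(-c/x)\,w^{-1},\qquad dg=|n|^{-2}\,dn\,d^*x\,db\,dc.$$
Fix $n\in\Delta$ and $x\in F^*$. By \eqref{mult},
\begin{equation}\label{four}
\iint\alpha(b)\beta(c)\,\Pi(g)\,db\,dc=M_1\,\Pi\bigl(\diag(n/x,x)\,w\bigr)\,M_2\,\Pi(w)^{-1},
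\end{equation}
where $M_1$ and $M_2$ are the multiplications by $y\mapsto\hat\alpha(y/x)$ and by $y\mapsto\hat\beta(-y/x)$.

Put $C=-x\Delta$. For large $\mathfrak a$, the support of $\hat\alpha$ is a small neighbourhood of $-1$, contained in $-\Delta$; so $M_1=M_1e_C$. The hypothesis on $\hat\beta$ gives $e_CM_2=0$. Finally $e_C$ commutes with the operator standing between $M_1$ and $M_2$, by \eqref{perm}, because $n\in\Delta$. Hence \eqref{four} is zero, and so is $\Pi(f)$.
\end{proof}

\subsection{A change of sign}\label{ss2}
For $v\in E^*$, let $v\cdot\mu$ be the image of $\mu$ under $z\mapsto vz$.

\begin{proposition}\label{sign}
For every $v\in E^*\setminus H$ we have $\bar v\cdot\mu=-\,v\cdot\mu$.
\end{proposition}

\begin{proof}
For $k\in S(F^*)$ and $v\in E$, put
$$m_k(v)=\int_{E^*}k(Nz)\,\psi(T(vz))\,d\mu(z).$$
The function $m_k$ is locally constant, and it is even because $\mu$ is. We first show that
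\begin{equation}\label{vanish}
m_k=0\ \text{ on }\ E^*\setminus H.
\end{equation}
By \eqref{onH} we may assume $k\in S(\Delta)$. Let $O=N(E^*)\setminus\Delta$, so that $N^{-1}(O)=E^*\setminus H$, and let $\rho\in S(O)$. Adding to $\rho$ a suitable element of $S(F^*\setminus N(E^*))$, we obtain a function of integral $0$. It has the form $\hat\beta$ with $\beta\in S(F^*)$. By construction $\hat\beta$ vanishes on $\Delta$, and $\hat\beta\circ N=\rho\circ N$.

Let $j\in S(F^*)$, and take $f$ as in Lemma \ref{kill}, so that $\Theta(f)=0$. The triples $(z,x,c)$ with $k(Nz)j(x)\beta(c)\neq0$ form a compact set, and we choose $\mathfrak a$ large enough to contain $N(z-x)/c$ for all of them. Then \eqref{formula} reads
$$0=\int_{E^*}k(Nz)\int_Fj(x)\int_{F^*}\beta(c)\,\psi(-N(z-x)/c)\,\eta(c)\,d^*c\,dx\,d\mu(z).$$
Multiply by $\lambda$, apply Lemma \ref{gauss} to $z-x$, and integrate first in $z$. This gives
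$$0=\int_Fj(x)\int_E\rho(Nv)\,\psi(-xTv)\,m_k(v)\,dv\,dx.$$
The inner integral is locally constant in $x$, and $j$ is arbitrary, so it vanishes for every $x\in F^*$. As $\rho\in S(O)$ is arbitrary, Lemma \ref{odd} shows that the distribution $m_k(v)\,dv$ on $E^*\setminus H$ is odd. It is also even, and \eqref{vanish} follows.

Now fix $v\in E^*\setminus H$. For $s\in F^*$ we have $sv\notin H$, so $m_k(sv)=0$ for all $k\in S(F^*)$. This says that $v\cdot\mu$ satisfies the hypothesis of Lemma \ref{odd}, with $F^*$ in place of $O$. So $v\cdot\mu$ is odd. Since $\mu$ is even, the conjugate of $v\cdot\mu$ is $\bar v\cdot\mu$.
\end{proof}

\subsection{Conclusion}
We return to an arbitrary algebraically closed field $R$ with $\charf_R\neq p$.

\begin{theorem}\label{final}
Every subgroup $\Delta$ adapted to $\Pi$ has index $1$, $2$ or $4$ in $F^*$. Consequently $\Pi|_{G'}$ is a direct sum of $1$, $2$ or $4$ pairwise non-isomorphic irreducible representations.
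\end{theorem}

\begin{proof}
The index is a power of $2$; suppose that it is at least $8$. Then $p=2$, so $\charf_R\neq2$ and the results above apply. The group $E^*/H\simeq N(E^*)/\Delta$ has order at least $4$, so there are $v_1,v_2\in E^*$ such that none of $v_1$, $v_2$, $v_1v_2$ lies in $H$. Proposition \ref{sign}, applied to $v_1$ and to $v_2$, gives
$$\bar v_1\bar v_2\cdot\mu=v_1v_2\cdot\mu.$$
Applied to $v_1v_2$, it gives
$$\bar v_1\bar v_2\cdot\mu=-\,v_1v_2\cdot\mu.$$
Hence $\mu=0$, a contradiction.

Since $F^*$ is adapted, there is now an adapted subgroup of largest index. It is minimal, and Proposition \ref{minimal} gives the second assertion.
\end{proof}

Together with the finite dimensional case, settled at the start of Section \ref{S3}, this proves Theorem \ref{main}.

\begin{remark}
The following comparison plays no part in the proof. On the Galois side, an $L$-packet of size $4$ with $\charf_R\neq2$ comes from a character $\xi$ of $E^*$ such that $v\mapsto\xi(\bar v/v)$ has order $2$ \cite[\S4.4]{HV25}. In the character formulas of \cite{LL79}, the role of $\mu$ is played, up to normalization, by the function $\xi(z)+\xi(\bar z)$. Proposition \ref{sign} thus corresponds to the relation $\xi(\bar v)=-\xi(v)$ for $v\notin H$. That relation is all the bound requires, and it can be reached without constructing $\xi$.
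\end{remark}

\end{document}
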